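\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Hausdorff dimension of Weierstrass functions with arbitrary phases on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hausdorff dimension of the graph of the Weierstrass function $\sum_{i}\sum_{k}\rho^{-ks}\cos(\rho^{k}x_i+\theta_{ik})$ over a self-similar set $K\subset\R^n$ of dimension $d$ is determined. It equals $\min\{d+1-s,d/s\}$, the largest value that the H\"older exponent $s$ allows, and the image of $K$ has dimension $\min\{1,d/s\}$. This holds for every real $\rho>1$, every $s\in(0,1)$ and every choice of phases, with no separation condition on $K$. It is only required that $K$ does not lie in a hyperplane and, if $n\geq3$, that its rotations generate a virtually abelian group.
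\end{abstract}

\section{Introduction}

Let $K\subset\R^n$ be a compact set of Hausdorff dimension $d$. If a real function on $K$ is H\"older continuous of exponent $s\in(0,1)$, its graph has Hausdorff dimension at most $\min\{d+1-s,d/s\}$; see Kahane \cite[Chapter 10, \S7]{Kah}. Carvalho and Caetano \cite{CC} extended this bound to Besov spaces on $d$-sets. Adapting the method of Hunt \cite{Hunt}, they also showed that on each $d$-set the bound is attained by
\begin{equation}\label{eq:W}
W_{s,\theta}(x):=\sum_{i=1}^{n}\sum_{k=0}^{\infty}\rho^{-ks}\cos(\rho^{k}x_i+\theta_{ik}),\qquad\rho>1,
\end{equation}
for almost every choice of the phases $\theta_{ik}$. Such a statement does not identify any extremal function. It does not give, for instance, the dimension of the graph of $\sum_k2^{-ks}\cos(2^kx)$ over the middle-third Cantor set.

When $K$ is an interval, the question for prescribed phases is Mandelbrot's conjecture. For integer $\rho$ and zero phases it was settled by Shen \cite{Shen}, after work of Bara\'nski, B\'ar\'any and Romanowska \cite{BBR}. Ren and Shen \cite{RS} then replaced the cosine by any analytic periodic function. Real bases were reached only recently. As reported in \cite{Liu}, Iuzhakov proved the formula for all real $\rho$ and all phases, and Liu \cite{Liu} extended the Ren--Shen theorem to real bases. These results concern intervals. The work of Li, Pan, Tong and Xu \cite{LPTX} on planar repellers bears on fractal domains, but the graph is such a repeller only when $K$ and the function are generated by the same dynamics. For random series over general sets, and for deterministic conjectures in the complex case, see \cite{LLZ}.

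The purpose of this paper is to remove the randomness on fractal domains. We prove (Theorem \ref{thm:main}) that, for a self-similar set $K$,
\[
\dim_H\Gamma(W_{s,\theta}|_K)=\min\{d+1-s,d/s\},\qquad\dim_HW_{s,\theta}(K)=\min\{1,d/s\}
\]
for \emph{every} $\rho>1$, $s\in(0,1)$ and $\theta$. The pieces of $K$ may overlap, and no relation between $\rho$ and the contraction ratios is assumed or excluded. The theorem covers all self-similar sets in $\R$ other than points, and all those in $\R^2$ which do not lie on a line. In higher dimensions it covers those outside hyperplanes whose rotations generate a virtually abelian group. Cantor sets, the Sierpi\'nski gasket and carpet, the von Koch curve and the Menger sponge are included, and $K=[0,1]$ gives another proof of Mandelbrot's conjecture. Example \ref{exa:fail} shows that the statement fails for general $d$-sets, and for self-similar sets in a hyperplane. We do not know whether the condition on rotations is needed.

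Both dimensions are governed by one number $\alpha$, the smallest growth rate of the entropy of $G(y)$, where $y$ is a random point of $K$ and $G$ is a rescaled Weierstrass function. This reduction is a form of the local entropy averages of Hochman and Shmerkin \cite{HS}. For transcendental $\rho$ the phases equidistribute under rescaling, and Hunt's estimate gives $\alpha$. For algebraic $\rho$ we show that a too small $\alpha$ forces many pieces of the graph to lie at the same height, with nearly equal high frequency phases but different low frequency phases. Hochman's inverse theorem \cite{Hoc} then gives a contradiction; this way of using it goes back to \cite{Hoc,BHR,RS}. The main obstacle is that two such pieces differ by a lacunary series which need not be smooth, and which could a priori vanish on the thin set $K$. We overcome it with a uniqueness theorem for lacunary series on self-similar sets (Lemma \ref{lem:unique}).

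A reader interested only in transcendental $\rho$ can skip Theorem \ref{thm:hochman}, Lemmas \ref{lem:growth} and \ref{lem:mixture}, subsection \ref{sub:lac} and Proposition \ref{pro:alg}.

\section{Preliminaries}

The numbers $n\in\N$, $\rho>1$ and $s\in(0,1)$ are fixed throughout. We write $\Gamma(f)$ for the graph of $f$ and $\dim_H$ for Hausdorff dimension; see \cite{Fal} for its basic properties. The relations $a\lesssim b$ and $a=O(b)$ mean $|a|\leq Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. Constants $C,c>0$ may change from line to line. Unless otherwise indicated, they depend only on $n,\rho,s$ and on the system $(A,\A)$ fixed below.

\subsection{Sets}

\begin{defn}
A non-empty compact set $K\subset\R^n$ is \emph{self-similar} if $K=\bigcup_aS_a(K)$ for finitely many contracting similarities $S_a$. We call $K$ \emph{admissible} if, in addition, it is not contained in a hyperplane and the orthogonal parts of the $S_a$ generate a group with an abelian subgroup of finite index.
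\end{defn}

The last condition is automatic for $n\leq2$. The following lemma is a variant of a device of Peres and Shmerkin \cite{PS}.

\begin{lem}\label{lem:sub}
Let $K$ be admissible and $d'<\dim_HK$. For arbitrarily small $r>0$ there are an orthogonal matrix $O$ and a finite set $\A\subset\R^n$, not contained in a hyperplane, with the following properties. The sets $rOK+a$, $a\in\A$, are pairwise disjoint subsets of $K$, and $\#\A>r^{-d'}$.
\end{lem}

\begin{proof}
Choose compositions $V_0,\dots,V_n$ of the $S_a$ which map $K$ into small neighbourhoods of $n+1$ affinely independent points. Replacing them by powers, we may assume that their linear parts commute. The cyclic products $U_l:=V_l\circ V_{l+1}\circ\dots\circ V_{l+n}$ (indices modulo $n+1$) then have the same linear part, and $U_l(K)\subset V_l(K)$.

Let $d'<d''<\dim_HK$. For small $t$ the set $K$ contains $t^{-d''}$ points at mutual distances greater than $2t$. Each of them lies in an image $S(K)$ of diameter between $ct$ and $t$, where $S$ is a composition of $O(\log(1/t))$ maps. These images are disjoint. The linear parts of the $S_a$ generate a virtually abelian group, which has polynomial growth. Hence at least $t^{-d''}(\log(1/t))^{-C}$ of the maps $S$ share one linear part. For these $S$, the maps $U_l\circ S$ are as required.
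\end{proof}

Until the proof of Theorem \ref{thm:main} we fix such a pair $A:=rO$ and $\A$. We take $r\leq\rho^{-1}$, and $r\leq\rho^{-\deg\rho}$ if $\rho$ is algebraic. From now on $K$ denotes the attractor of the maps $x\mapsto Ax+a$. \emph{Logarithms are taken to the base $1/r$}, and
\[
d:=\log\#\A=\dim_HK,\qquad\lambda:=r^s.
\]
Let $\xi_0,\xi_1,\dots$ be independent and uniformly distributed in $\A$, and put
\[
y:=\sum_{l\geq0}A^l\xi_l,\qquad y_j:=\sum_{l<j}A^l\xi_l.
\]
Let $\mu$ be the law of $y$. Then $y=y_j+A^jy'$, where $y'$ has law $\mu$ and is independent of $y_j$. The possible sets $y_j+A^jK$ are the \emph{cylinders of level $j$}. Each has measure $r^{jd}$, and a ball of radius $r^j$ meets $O(1)$ of them. Since $\A$ is not contained in a hyperplane,
\begin{equation}\label{eq:span}
\max_{u\in\A-\A}|\zeta\cdot A^ju|\approx r^j|\zeta|\qquad(\zeta\in\R^n).
\end{equation}

\begin{lem}\label{lem:poly}
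On the polynomials of degree at most $q$, the quantity $\sup_K|\Pi|$ is a norm. Hence there is $R=R(q)$ such that each of them satisfies $|\Pi|\geq\frac12\sup_K|\Pi|$ on some cylinder of level $R$.
\end{lem}

\begin{proof}
Let $\Pi$ have degree $p\geq1$, and let $u_0,\dots,u_{p-1}\in\A-\A$. The iterated difference of $\Pi$ with steps $A^lu_l$ is a constant, namely the $p$-th differential applied to these steps. It is also a combination of values of $\Pi$ on $K$. As $\A-\A$ spans $\R^n$, $\Pi$ cannot vanish on $K$. The second assertion follows from the equivalence of norms.
\end{proof}

\subsection{Entropy and rescaled functions}

Shannon entropy is denoted by $\Ent$. For a real random variable $X$, let $[X]_j$ be the dyadic interval which contains $X$ and has length in $[\lambda^j,2\lambda^j)$. We use the following standard facts, also in conditional form.

\begin{itemize}
\item[(E1)] For a constant $a$ we have $\Ent([a+\lambda^jX]_{j+M})=\Ent([X]_M)+O(1)$. Changing $X$ by $O(\lambda^M)$ changes $\Ent([X]_M)$ by $O(1)$. If $X=O(1)$, then $\Ent([X]_M)\leq sM+O(1)$.
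\item[(E2)] If $\bar X$ is an independent copy of $X$, then $\Ent([X]_M)\geq-\log\Prob(|X-\bar X|\leq2\lambda^M)$.
\item[(E3)] If $b(x):=\Prob(|X-x|\leq C\lambda^M)$, then $\E(-\log b(X))\geq\Ent([X]_M)-O(1)$.
\end{itemize}
The last two come from Jensen's inequality. For (E3), note that $b(X)$ divided by the probability of the interval $[X]_M$ has mean $O(1)$.

Let $\Ent_2$ be entropy in bits, and $h_{k,m}(X):=\frac1m\Ent_2(\lfloor2^{k+m}X\rfloor\mid\lfloor2^kX\rfloor)\in[0,1]$. For bounded $X$, the mean of $h_{k,m}(X)$ over $1\leq k\leq\nu$ is $\frac1\nu\Ent_2(\lfloor2^\nu X\rfloor)+O(m/\nu)$. The next statement is \cite[Theorem 2.7]{Hoc}, averaged over the components.

\begin{thm}[Hochman]\label{thm:hochman}
For $\eta>0$ and $m\in\N$ there is $\eta'>0$ such that the following holds for all large $\nu$. Let $X,Y$ be independent, with values in a fixed bounded interval, and suppose that $\Ent_2(\lfloor2^\nu(X+Y)\rfloor)<\Ent_2(\lfloor2^\nu X\rfloor)+\eta'\nu$. Then all but $\eta\nu$ of the integers $k\in[1,\nu]$ satisfy $h_{k,m}(X)>1-2\eta$ or $h_{k,m}(Y)<2\eta$.
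\end{thm}

\begin{defn}
Let $\G$ be the family of all functions
\[
G(x)=\sum_{i=1}^n\sum_{k\in\Z}|\zeta_{ik}|^{-s}\big(\cos(\zeta_{ik}\cdot x+\theta_{ik})-\cos\theta_{ik}\big),\qquad\zeta_{ik}=\beta\rho^ke_i,
\]
where $\beta>0$, $(e_i)$ is an orthonormal basis and the phases $\theta_{ik}$ are arbitrary. A frequency $\zeta$ has \emph{level} $j\in\Z$ if $r^{-j}\leq|\zeta|<r^{-j-1}$.
\end{defn}

These functions satisfy $|G(x)-G(x')|\lesssim|x-x'|^s$, and $W_{s,\theta}$ differs from one of them by a Lipschitz function. Moreover,
\begin{equation}\label{eq:rescale}
G(y_j+A^jx)=G(y_j)+\lambda^jG_j(x),
\end{equation}
where the random function $G_j\in\G$ has frequencies $(A^j)^T\zeta_{ik}$ and phases $\theta_{ik}+\zeta_{ik}\cdot y_j$. Passing from $G$ to $G_j$ lowers all levels by $j$. Put
\[
E_M(G):=\Ent([G(y)]_M),\qquad E_M:=\inf_{G\in\G}E_M(G),
\]
and choose $G^N\in\G$ with $E_N(G^N)\leq E_N+1$.

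\begin{lem}\label{lem:alpha}
(a) For $G\in\G$ we have $\Ent([G(y)]_{j+M}\mid[G(y)]_j)\geq\E\,E_M(G_j)-C\geq E_M-C$.

(b) The limit $\alpha:=\lim_ME_M/M$ exists, and $E_M\leq\alpha M+C$.

(c) For fixed $M$, the mean of $\Ent([G^N(y)]_{j+M}\mid[G^N(y)]_j)$ over $0\leq j<N$ tends to $\alpha M$.
\end{lem}

\begin{proof}
Given $y_j$, the variable $[G(y)]_j$ takes $O(1)$ values. So (a) follows from \eqref{eq:rescale} and (E1) by conditioning on $y_j$. It gives $E_{j+M}\geq E_j+E_M-C$, whence (b) by Fekete's lemma. The sum in (c) telescopes to $ME_N(G^N)+O(M^2)$.
\end{proof}

We shall prove that $\alpha\geq\min\{d,s\}$. The next two lemmas describe how entropy grows when $\alpha<s$.

\begin{lem}\label{lem:growth}
Assume that $\alpha<s$, and let $\eps>0$. There is $\gamma>0$ such that the following holds for all large $M$. If $G\in\G$, and $T\in[0,2]$ is independent of $y$ with $\Ent([T]_M)\geq\eps M$, then $\Ent([T+G(y)]_M)\geq(\alpha+\gamma)M$.
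\end{lem}

\begin{proof}
Let $\sigma:=\alpha/s<1$ and let $\eta>0$ be small. By Lemma \ref{lem:alpha} and (E1) there is $m$ such that $h_{k,m}(G(y))\geq\sigma-\eta$ for all $G\in\G$ and all $k\geq0$. Suppose that $\Ent([T+G(y)]_M)<(\alpha+\gamma)M$. Conditioning on $T$ gives
\[
\alpha M-o(M)\leq E_M(G)\leq(\alpha+\gamma)M+O(1).
\]
Let $2^{-\nu}$ be the length of the intervals $[\cdot]_M$. If $\gamma$ is small in terms of $\eta$ and $m$, and $M$ is large, then Theorem \ref{thm:hochman} applies to $G(y)$ and $T$, and the mean of $h_{k,m}(G(y))$ over $k\leq\nu$ is at most $\sigma+\eta$. So $h_{k,m}(G(y))>1-2\eta$ holds for a proportion at most $2\eta/(1-\sigma-\eta)$ of the $k$. The mean of $h_{k,m}(T)$ is therefore $O(\eta/(1-\sigma))$. For small $\eta$ this contradicts $\Ent([T]_M)\geq\eps M$.
\end{proof}

\begin{lem}\label{lem:mixture}
Assume that $\alpha<s$, and let $c_1>0$. There are $\gamma_1,\delta_1>0$ such that the following holds for all large $L$. Let $F=t+G$ be a random function, independent of $y$ and with finitely many realizations, where $t=O(1)$ and $G\in\G$ has non-random frequencies. Suppose that the phases of any two realizations differ by at most $\delta_1$, modulo $2\pi$, at all levels from $0$ to $2L$. Then
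\[
\Ent([F(y)]_L\mid y)\geq c_1L\quad\Longrightarrow\quad\Ent([F(y)]_L)\geq(\alpha+\gamma_1)L.
\]
\end{lem}

\begin{proof}
Take $\gamma$ from Lemma \ref{lem:growth} with $\eps:=c_1/4$. Let $M$ be large and $\delta_1:=\lambda^M$. Fix one realization $G^*$ of $G$. Rescaling preserves differences of phases, so for $j\leq L$
\[
\sup_K|G_j-G_j^*|\lesssim\delta_1+r^{(1-s)j}+\lambda^{2L-j}.
\]
Let $j$ run over the multiples of $M$ in $[j_M,L-M]$, where $j_M$ is such that $r^{(1-s)j_M}\leq\lambda^M$. For these $j$,
\[
F(y)=F(y_j)+\lambda^j\big(G_j^*(y')+O(\lambda^M)\big).
\]
Put $Y_j:=(y_j,[F(y_j)]_j)$. Let $T_j\in[0,2]$ be $\lambda^{-j}$ times the distance from $F(y_j)$ to the left endpoint of $[F(y_j)]_j$. Given $Y_j$, the function $G_j^*$ is fixed and $T_j$ is independent of $y'$. Each of $[F(y)]_j$ and $[F(y_j)]_j$ determines the other up to $O(1)$ choices. Hence
\begin{align}
\Ent([F(y)]_{j+M}\mid[F(y)]_j,y)&\leq\Ent([T_j]_M\mid Y_j)+C,\label{eq:mix1}\\
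\Ent([F(y)]_{j+M}\mid[F(y)]_j)&\geq\Ent([T_j+G_j^*(y')]_M\mid Y_j)-C,\label{eq:mix2}
\end{align}
with $C$ independent of $M$.

Let $\pi_j$ be the probability that $Y_j$ takes a value given which $[T_j]_M$ has entropy at least $\eps M$. For large $M$, the right-hand side of \eqref{eq:mix1} is at most $2\eps M+\pi_jM$. Summing over $j$ gives $M\sum_j\pi_j\geq c_1L/2-O_M(1)$. By Lemmas \ref{lem:growth} and \ref{lem:alpha}(b), the right-hand side of \eqref{eq:mix2} is at least $E_M-C+\pi_j\gamma M$. Therefore
\[
\Ent([F(y)]_L)\geq\frac{E_M-C}{M}\,L+\frac{\gamma c_1}2L-O_M(1).
\]
Taking $M$ and then $L$ large proves the lemma with $\gamma_1:=\gamma c_1/4$.
\end{proof}

\subsection{Lacunary series on self-similar sets}\label{sub:lac}

Let $\Lambda:=\{\pm\beta\rho^ke_i\}$, and let $\Lambda_j$ be the set of its elements of level $j$. Then $\#\Lambda_j\approx1$, and distinct $\zeta,\zeta'\in\Lambda\cup\{0\}$ satisfy $|\zeta-\zeta'|\approx\max\{|\zeta|,|\zeta'|\}$. All constants are uniform in $\beta$ and $(e_i)$. Let $\mu_1$ and $\mu_2$ be the laws of $\sum_lA^l\xi_l$ taken over the even and over the odd $l\geq0$, so that $\mu=\mu_1*\mu_2$.

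The first lemma says that each exponential stays away from the span of those of lower frequency. It is proved by annihilating frequencies, as in Tur\'an's method.

\begin{lem}\label{lem:turan}
Let $g(x)=\sum c_\zeta e^{\ii\zeta\cdot x}$, where the sum is over the $\zeta\in\Lambda$ with $1\leq|\zeta|\leq|\zeta_0|$, and $c_{\zeta_0}=1$. Then $g$ has norm at least $c$ in $L_2(\mu_1)$ and in $L_2(\mu_2)$.
\end{lem}

\begin{proof}
Let $S$ be the set of even, respectively odd, indices, and $\|g\|$ the corresponding norm. For a finite $S'\subset S$ consider the points $x=\sum_{l\in S'}A^la_l$ with $a_l\in\A$, and fix one of them, $x_0$. A \emph{filter} on $S'$ is a function $m(\zeta)=\sum_xh_xe^{\ii\zeta\cdot(x-x_0)}$. Its \emph{cost} is $(\#\A)^{\#S'}\sum_x|h_x|$. A product of filters on disjoint sets is a filter, and cost is submultiplicative. Freeze the digits outside $S'$ at values for which the conditional mean of $|g|^2$ is at most $\|g\|^2$. This gives numbers $u_\zeta$ of modulus one such that
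\begin{equation}\label{eq:filter}
\Big|\sum_\zeta c_\zeta u_\zeta m(\zeta)\Big|\leq\mathrm{cost}(m)\,\|g\|.
\end{equation}
Split $S$ into two progressions $S_1,S_2$ of difference $4$.

(i) We claim that there are $B\in\N$, $C_0\geq1$ and filters $m_j$, $j\geq0$, of cost at most $C_0$, such that
\[
m_j=0\ \text{ on }\ \Lambda_j\cup\dots\cup\Lambda_{j+B-1},\qquad|m_j(\zeta)-1|\leq C_0r^j|\zeta|\ \text{ on }\ \R^n,
\]
and such that $m_j,m_{j'}$ use disjoint subsets of $S_1$ if $|j-j'|\geq B$.

We use the indices of $S_1$ in $[j+B+B',j+2B+B')$, where $B'$ is chosen after $B$. Share them among the directions $e_1,\dots,e_n$ so that each direction receives at least $cB$ indices, at mutual distances exceeding a large constant. Fix $i$. At each of its indices $l$ allow two digits, whose difference $u$ satisfies $|e_i\cdot A^lu|\approx r^l$; this is possible by \eqref{eq:span}. We obtain $2^{cB}$ points $x$ for which the numbers $t=e_i\cdot(x-x_0)$ are $O(r^{j+B+B'})$ and are separated by $cr^{j+2B+B'}$. The frequencies to be annihilated in this direction are $b_1e_i,\dots,b_pe_i$, with $p\lesssim B$. Put $b_0:=0$, take $B$ with $2^{cB}>p$, and keep $p+1$ of the numbers, $t_0,\dots,t_p$.

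The quotient of $\det(e^{\ii b_kt_l})$ by the Vandermonde determinants of the $b_k$ and of the $t_l$ is an entire function. It tends to a non-zero constant as $\max|b_k|\max|t_l|\to0$, and here this product is $O(r^{B'})$. So for $B'$ large the matrix $(e^{\ii b_kt_l})$ has an inverse bounded in terms of $B$ and $B'$. We thus find bounded weights $h_x$ giving the value $1$ at $0$ and the value $0$ at each $b_ke_i$, $k\geq1$. The product of the $n$ filters so obtained is $m_j$.

(ii) Fix $J\in\N$ so large that every product $m_{j+J+1}m_{j+J+1+B}m_{j+J+1+2B}\cdots$ of finitely many factors has modulus between $1/2$ and $2$ on $\{|\zeta|<r^{-j-1}\}$. Fix $Q\in\N$ with $r^{-Q}\geq C_0$. Let $\zeta_*$ maximize $|c_\zeta||\zeta|^Q$. Let $j$ be its level and $j+l$ the level of $\zeta_0$. Then $|c_{\zeta_*}|\geq r^{-Q(l-1)}\gtrsim C_0^l$. A product $m'$ as above, with at most $l$ factors, vanishes at all levels in $(j+J,j+l]$ and has cost at most $C_0^l$.

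(iii) Let $J'$ be large. Make a list consisting of $Q+1$ copies of $0$ and of all $\zeta'\in\Lambda\setminus\{\zeta_*\}$ with level in $[j-J',j+J]$. Give each entry $\zeta'$ its own index $t\in S_2$, with $j+J+C\leq t\leq j+O_{J'}(1)$. Choose $u\in\A-\A$ with $|(\zeta_*-\zeta')\cdot A^tu|\approx r^t|\zeta_*-\zeta'|$, and consider the filter
\[
\frac{e^{\ii\zeta\cdot A^tu}-e^{\ii\zeta'\cdot A^tu}}{e^{\ii\zeta_*\cdot A^tu}-e^{\ii\zeta'\cdot A^tu}}.
\]
It equals $1$ at $\zeta_*$, has cost $O_{J'}(1)$, and has modulus $\lesssim|\zeta-\zeta'|/|\zeta_*-\zeta'|$. If $\zeta$ has level less than $j-J'$, this modulus is $\lesssim|\zeta|/|\zeta_*|$ for the copies of $0$, and $\lesssim\min\{1,|\zeta'|/|\zeta_*|\}$ for the other entries. The number of factors that can exceed $1$ is bounded independently of $J'$. So the product $m''$ of these filters satisfies $|m''(\zeta)|\lesssim(|\zeta|/|\zeta_*|)^{Q+1}$ for such $\zeta$, uniformly in $J'$.

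Apply \eqref{eq:filter} to $m'm''$. The term of $\zeta_*$ has modulus at least $|c_{\zeta_*}|/2$. The terms of level less than $j-J'$ add up to $O(r^{J'})|c_{\zeta_*}|$, by the choice of $\zeta_*$. All other terms vanish. Fixing $J'$ large, we get $C_0^l\lesssim|c_{\zeta_*}|\lesssim C_0^l\|g\|$.
\end{proof}

\begin{lem}\label{lem:unique}
Let $q\in\N$ and $C_1\geq1$. There are $L,R\in\N$ and $c>0$, depending also on $q$ and $C_1$, with the following property. Let $f(x)=t+\sum_{\zeta\in\Lambda}c_\zeta(e^{\ii\zeta\cdot x}-1)$, where $\sum_{|\zeta|<1}|c_\zeta||\zeta|<\infty$, and suppose that
\[
|c_\zeta|\leq C_1\max\{|\zeta|^{-s},|\zeta|^{-q}\}\quad(\zeta\in\Lambda),\qquad\max_{\zeta\in\Lambda_j}|c_\zeta|\geq r^{qj}/C_1\quad(0\leq j<L).
\]
Then $|f|\geq c$ on some cylinder of level $R$.
\end{lem}

\begin{proof}
Subtract from each term with $|\zeta|<1$ its Taylor polynomial of degree $q$. This gives
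\[
f(x)=\Pi(x)+\sum_{i=1}^ng_i(e_i\cdot x)+\sum_{|\zeta|\geq1}c_\zeta e^{\ii\zeta\cdot x},
\]
where $\Pi$ is a polynomial of degree at most $q$. On a bounded interval, the derivatives of the $g_i$ are bounded by a constant independent of their order. Thus $f-\Pi$ is bounded and H\"older on $K$, uniformly. By Lemma \ref{lem:poly}, the H\"older constant of $f$ on $K$ is $\lesssim1+\sup_K|f|$. It therefore suffices to bound $\sup_K|f|$ from below.

Let $\eps:=s/(2q+4)$ and $\Lambda':=\Lambda_0\cup\dots\cup\Lambda_{L-1}$. For $p=1,2$ let $V_p:\mathbb C^{\Lambda'}\to L_2(\mu_p)$ map $(v_\zeta)$ to $\sum v_\zeta e^{\ii\zeta\cdot x}$. Order $\Lambda'$ by modulus. The Gram determinant is the product of the squared distances of each exponential from the span of the preceding ones. So, by Lemma \ref{lem:turan}, the singular values of $V_p$ have product at least $C^{-L}$. Their squares add up to $\#\Lambda'\lesssim L$, so each partial product is at most $C^L$. Hence only $O(1/\eps)$ of them are smaller than $r^{\eps L}$.

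Let $T:L_2(\mu_2)\to L_2(\mu_1)$ be the integral operator with kernel $f(x_1+x_2)$. Its norm is at most $\sup_K|f|$. Replace each $g_i$ by its Taylor polynomial of degree $\lfloor L/\sqrt{\log L}\rfloor$. For large $L$ the error is at most $\lambda^L$, and we get
\[
T=V_1\,\mathrm{diag}(c_\zeta)\,V_2^T+T'+T'',\qquad\mathrm{rank}\,T'=o(L),\quad\|T''\|\lesssim\lambda^L.
\]
Here $T'$ comes from the polynomials, and $T''$ from the Taylor errors and the levels $j\geq L$.

At least $\eps L$ of the $c_\zeta$, $\zeta\in\Lambda'$, have modulus at least $r^{q\eps L}/C_1$. Let $v$ range over the vectors supported on these coordinates. After imposing $O(1/\eps)$ linear conditions, we have $v=V_2^T\varphi$, with $\varphi$ linear in $v$ and $\|v\|\geq r^{\eps L}\|\varphi\|$. After $O(1/\eps)$ more, $V_1$ shrinks $\mathrm{diag}(c_\zeta)v$ by a factor no smaller than $r^{\eps L}$. After $o(L)$ more, $T'\varphi=0$. For large $L$ a non-zero $v$ remains, and so
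\[
\sup_K|f|\geq\|T\|\geq r^{(q+2)\eps L}/C_1-C\lambda^L=\lambda^{L/2}/C_1-C\lambda^L.
\]
It remains to fix $L$ large.
\end{proof}

We apply this to the difference of two pieces of one graph.

\begin{lem}\label{lem:remez}
Let $\rho$ be algebraic. There are $\delta_0,c_0>0$ and integers $C_2\geq1$, $C_3\geq2C_2$ such that the following holds for all large $\ell$. Let $G,\bar G\in\G$ have the same frequencies, and phases differing by $\zeta_{ik}\cdot\Delta$ for some $\Delta\in\R^n$. Let $a_j$ be the largest distance from $\zeta_{ik}\cdot\Delta$ to $2\pi\Z$ among the frequencies of level $j$. Suppose that
\[
a_j\leq\delta_0\ \text{ for all }0\leq j\leq C_3\ell,\qquad a_j\geq r^\ell/2\ \text{ for some }-\ell\leq j<0.
\]
Then $\mu\{|t+G-\bar G|\leq2\lambda^{C_2\ell}\}\leq r^{c_0\ell}$ for every $t\in\R$.
\end{lem}

\begin{proof}
Let $\sum p_lz^l$ be the minimal polynomial of $\rho$ over $\Z$. Put $\delta_0:=\pi/\sum|p_l|$ and $L':=C_3\ell$. Let $\varphi_{ik}\in[-\pi,\pi]$ be congruent to $\zeta_{ik}\cdot\Delta$. The number $\sum_lp_l\varphi_{i,k+l}$ lies in $2\pi\Z$, so it vanishes if all the $|\varphi_{i,k+l}|$ are at most $\delta_0$.

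Let $k_0$ be the largest index of negative level with $\max_i|\varphi_{ik_0}|>\delta_0$, or $-\infty$ if there is none. From $k_0+1$ up to level $L'$, each sequence $(\varphi_{ik})_k$ is a linear combination of the sequences $\omega^k$, where $\omega$ runs over the conjugates of $\rho$. The maximum of $\deg\rho$ consecutive terms is comparable to the largest of these components, and each level contains that many terms. The components with $|\omega|\leq1$ do not grow, and the others are $O(1)$ at level $L'$. Hence there is $q_0\in\N$ such that
\begin{align}
r^{q_0}a_j\leq a_{j+1}&\leq r^{-q_0}a_j&&(0\leq j<L'),\label{eq:r1}\\
|\varphi_{ik}|&\lesssim r^{-q_0|j|}a_0&&(k>k_0\text{ of level }j<0),\label{eq:r2}\\
a_{j'}&\lesssim a_j+r^{cL'}&&(0\leq j\leq j'\leq L'/2).\label{eq:r3}
\end{align}

Put $D:=t+G-\bar G$. Up to a constant, its term of index $(i,k)$ is a sinusoid of amplitude $2|\zeta_{ik}|^{-s}|\sin(\varphi_{ik}/2)|$. The terms of level greater than $L'/2$ contribute $O(\lambda^{L'/2})$. We shall find $\ell$ consecutive levels such that every cylinder of one of these levels contains a cylinder, $R=O(1)$ levels deeper, on which $|D|\geq r^{C\ell}$. Then $\mu\{|D|<r^{C\ell}\}\leq(1-r^{Rd})^{\lfloor\ell/R\rfloor}$, which proves the lemma. The constant $C_3$ is chosen last.

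Fix $q_1\geq2$ with $2\sum_{l\geq1}\rho^{-l(q_1-1)}\leq\delta_0/10$, and put $C_4:=q_0+3q_1+5$.

\medskip\noindent\textbf{Case $a_0<r^{C_4\ell}$.} By \eqref{eq:r2} and the hypothesis, $k_0$ has level at least $-\ell$. So $b:=|\zeta_{ik_0}|\in[r^\ell,1)$. By \eqref{eq:r2} and \eqref{eq:r3}, the terms with $k>k_0$ contribute $O(r^{(3q_1+4)\ell})$, if $C_3$ is large.

Let $D_0$ be the rest of $D$, and take $i$ with $|\varphi_{ik_0}|>\delta_0$. At each point, for $q=q_1$ or for $q=q_1+1$, the $q$-th derivative of the term $(i,k_0)$ in the direction $e_i$ has modulus at least $\frac25\delta_0b^{q-s}$. The terms with $k<k_0$ change this by at most $\frac1{10}\delta_0b^{q-s}$. All derivatives of $D_0$ of order $q_1+2$ are $O(b^{q_1+2-s})$. So on a cylinder $x_0+A^jK$ with $\ell\leq j\leq2\ell$, Taylor's formula and Lemma \ref{lem:poly} give
\[
D_0(x_0+A^jx)=\Pi(x)+O\big(b^{-s}(br^j)^{q_1+2}\big),\qquad\sup_K|\Pi|\gtrsim b^{-s}(br^j)^{q_1+1},
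\]
where $\deg\Pi\leq q_1+1$. By Lemma \ref{lem:poly} again, $|D|\gtrsim r^{3(q_1+1)\ell}$ on a cylinder $R$ levels deeper.

\medskip\noindent\textbf{Case $a_0\geq r^{C_4\ell}$.} Let $C_4\ell\leq j\leq(C_4+1)\ell$. By \eqref{eq:r1}, $a_j\geq r^{(q_0+1)j}$. Let $D_1$ be $D$ without the terms of level greater than $L'/2$. For a cylinder $x_0+A^jK$ put
\[
f(x):=D_1(x_0+A^jx)/(\lambda^ja_j).
\]
The largest coefficient of $f$ at level $l\leq L'/2-j$ is comparable to $\lambda^la_{j+l}/a_j$.

For $l\geq0$ we have $r^{q_0l}\leq a_{j+l}/a_j\lesssim1$, by \eqref{eq:r1} and \eqref{eq:r3}, if $C_3$ is large. For $l<0$ we have $a_{j+l}/a_j\lesssim r^{-(q_0+1)|l|}$. This follows from \eqref{eq:r1} when $j+l\geq0$, and from $a_{j+l}\leq\pi$ when $j+l<0$. Thus Lemma \ref{lem:unique} applies with $q=q_0+2$ and $C_1=O(1)$. On a cylinder $R$ levels deeper we obtain $|D|\geq c\lambda^ja_j-C\lambda^{L'/2}\geq r^{C\ell}$, again if $C_3$ is large.
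\end{proof}

\section{Main results and proofs}

Following \cite{CC}, we write $H(d,s):=\min\{d+1-s,d/s\}$.

\begin{thm}\label{thm:main}
Let $K\subset\R^n$ be an admissible self-similar set with $\dim_HK=d$. Let $\rho>1$ and $0<s<1$, and let the phases in \eqref{eq:W} be arbitrary. Then $f=W_{s,\theta}$ satisfies
\[
\dim_H\Gamma(f|_K)=H(d,s)\qquad\text{and}\qquad\dim_Hf(K)=\min\{1,d/s\}.
\]
The same is true for $f=W_{s,\theta}+g$, whenever $g:\R^n\to\R$ is H\"older continuous of some exponent greater than $s$.
\end{thm}

The theorem will follow from three propositions. In them, $K$ and $d$ still refer to the system $(A,\A)$.

\begin{prop}\label{pro:dim}
For $f$ as in Theorem \ref{thm:main}, we have $\dim_Hf(K)\geq\alpha/s$ and $\dim_H\Gamma(f|_K)\geq d+(1/s-1)\alpha$.
\end{prop}

\begin{proof}
Write $f=G+g$, where $G\in\G$ and $g$ is H\"older of exponent $s'>s$ on bounded sets. Here constants may also depend on $g$. Take $C_1$ with $|f(y)-f(y_j)|\leq(C_1-1)\lambda^j$ for all $j$. Fix $M$ and divide the digits into blocks of length $M$. Let $\mathcal F_t$ be generated by the first $t$ blocks, and put $X_t:=\lambda^{-tM}G(y_{(t+1)M})$. Define
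\[
I_t:=-\log b_t(X_t),\qquad b_t(x):=\Prob\big(|X_t-x|\leq(2C_1+1)\lambda^M\mid\mathcal F_t\big).
\]
Then $0\leq I_t\leq dM$. By \eqref{eq:rescale}, (E1) and (E3), $\E(I_t\mid\mathcal F_t)\geq E_M-C$. By the law of large numbers for bounded martingale differences, there are $T_0$ and a set $K'\subset K$ of positive measure on which
\begin{equation}\label{eq:lln}
\sum_{T_1\leq t<T_2}I_t\geq(E_M-C)(T_2-T_1)-2T_2\qquad(T_0\leq T_1\leq T_2).
\end{equation}

Let $z\in\R$, and let $\mathcal B_t$ be the event $|f(y_{(t+1)M})-z|\leq C_1\lambda^{(t+1)M}$. Increasing $T_0$, we may assume that for $t\geq T_0$ the variable $g(y_{(t+1)M})$ varies by at most $\lambda^{(t+1)M}$ given $\mathcal F_t$. Given $\mathcal F_t$, the values of $X_t$ on $\mathcal B_t$ are then within $(2C_1+1)\lambda^M$ of each other. So $r^{I_t}\geq\Prob(\mathcal B_t\mid\mathcal F_t)$ on $\mathcal B_t$, and
\[
\E(\mathbf 1_{\mathcal B_t}r^{-I_t}\mid\mathcal F_t)\leq1.
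\]
The event $|f(y)-z|\leq\lambda^{T_2M}$ implies $\mathcal B_t$ for all $t<T_2$. Iterating the last inequality and using \eqref{eq:lln}, we find that for every cylinder $Q$ of level $T_1M$
\[
\mu\{x\in K'\cap Q:|f(x)-z|\leq\lambda^{T_2M}\}\leq r^{dT_1M+(E_M-C)(T_2-T_1)-2T_2}.
\]
For the image take $T_1=T_0$. For the graph take $T_2=\lfloor T_1/s\rfloor$, and recall that a ball of radius $r^{T_1M}$ meets $O(1)$ such cylinders. The mass distribution principle gives the two assertions with $(E_M-C)/M$ in place of $\alpha$. Let $M\to\infty$.
\end{proof}

In the next proof we use a theorem of D.~G.~Cantor \cite{Can}, which extends results of Pisot and Salem. It states that a power series with integer coefficients is rational if it represents a quotient of two bounded holomorphic functions in the unit disc.

\begin{prop}\label{pro:trans}
If $\rho$ is transcendental, then $\alpha\geq\min\{d,s\}$.
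\end{prop}

\begin{proof}
After shifting the index $k$, we can parametrize $\G$ by the compact space of triples $(\beta,(e_i),\theta)$, with $\beta\in[1,\rho]$ and $\theta$ in an infinite torus. The restriction $G|_K$ depends continuously on the triple. Let $j$ be uniform in $\{0,\dots,N-1\}$. Along a subsequence, the law of the triple of $(G^N)_j$ converges to a measure $P$. We claim that under $P$ the phases are independent and uniform, and independent of the frequencies.

For fixed $j$ the frequencies $\zeta_{ik}^{(j)}=\beta_j\rho^ke_i^{(j)}$ of $(G^N)_j$ are not random. Its phases are constants plus $\zeta_{ik}^{(j)}\cdot A^{-j}y_j$. So the expectation of a non-trivial character $\exp(\ii\sum n_{ik}\theta_{ik})$ has modulus $\Psi_j(w_j)$, where
\[
\Psi_j(w):=\prod_{l=1}^j\big|\E\exp(\ii w\cdot A^{-l}\xi_0)\big|,\qquad w_j:=\sum n_{ik}\zeta_{ik}^{(j)}.
\]
We have $|w_j|=\beta_jv$ for a constant $v$, and $v>0$ because $\rho$ is transcendental. It suffices to show that the mean of $\Psi_j(w_j)$ over $j<N$ tends to $0$. The continuous functions $\Psi_j$ decrease to a limit $\Psi$. So it is enough to show that $\{\Psi>0\}$ is null for every limit distribution of the $w_j$.

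Suppose that $\Psi(w)>0$. For $u\in\A-\A$, let $p_l$ be an integer nearest to $t_l:=w\cdot A^{-l}u/2\pi$. Convergence of the product gives $\sum|t_l-p_l|^2<\infty$. The series $\sum t_lz^l$ is a rational function whose poles have modulus $r$, and it has a pole unless all $t_l$ vanish. The series $\sum p_lz^l$ differs from it by a function in the Hardy space $H^2$. By Cantor's theorem $\sum p_lz^l$ is rational, necessarily over $\mathbb Q$. Its principal parts in the disc determine $(t_l)$, and the numbers $t_1$, for all $u$, determine $w$. Hence $\{\Psi>0\}$ is countable, and it equals $\{0\}$ unless $r$ is algebraic. If $r$ is algebraic, then $\log\rho$ is irrational. In that case $\log\beta_j$ equidistributes modulo $\log\rho$, and the limit distributions of $w_j$ have no atoms. The claim follows.

We now use Hunt's estimate \cite{Hunt}. Let $x\neq x'$, and choose $i$ with $|e_i\cdot(x-x')|\approx|x-x'|$. Three consecutive $k$ satisfy $\rho^{-3}<|\zeta_{ik}\cdot(x-x')|\leq1$. Under $P$, and given the frequencies, the corresponding terms of $G(x)-G(x')$ are sines of independent uniform angles, with amplitudes $\approx|x-x'|^s$. The density of such a sine is in $L_{3/2}$, so by Young's inequality the sum of the three has density $\lesssim|x-x'|^{-s}$.

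Let $\chi$ be continuous with $\mathbf 1_{[-2,2]}\leq\chi\leq\mathbf 1_{[-3,3]}$, and put $\kappa_M(G):=\iint\chi(\lambda^{-M}(G(x)-G(x')))\,d\mu\,d\mu$. Then
\[
\int\kappa_M\,dP\lesssim\iint\min\{1,\lambda^M|x-x'|^{-s}\}\,d\mu\,d\mu\lesssim Mr^{M\min\{d,s\}}.
\]
By (E2), $E_M(G)\geq-\log\kappa_M(G)$. Lemma \ref{lem:alpha}(a),(c) and Jensen's inequality now give
\[
\alpha M\geq-\log\int\kappa_M\,dP-C\geq M\min\{d,s\}-\log M-C.
\]
Let $M\to\infty$.
\end{proof}

\begin{prop}\label{pro:alg}
If $\rho$ is algebraic, then $\alpha\geq\min\{d,s\}$.
\end{prop}

\begin{proof}
Suppose that $\alpha<\min\{d,s\}$. Take $\delta_0,c_0,C_2,C_3$ from Lemma \ref{lem:remez}, and put
\[
\kappa:=(d-\alpha)/2,\qquad c_1:=\min\{\kappa,c_0\}/(2C_2).
\]
Take $\gamma_1,\delta_1$ from Lemma \ref{lem:mixture}. Fix $\delta>0$ with $2\pi/\delta\in\N$, $\rho\delta<\pi$ and $2\delta\leq\min\{\delta_0,\delta_1\}$. We shall choose $\ell$ large, and then $N$ large in terms of $\ell$. Put
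\[
L:=C_2\ell,\qquad L':=C_3\ell,\qquad G:=G^N,\qquad Z:=G(y).
\]

(i) \emph{The information carried by the phases.} Divide $\R/2\pi\Z$ into arcs of length $\delta$, rotated by a uniform random angle $\tau$ independent of $y$. Let $\Phi_j$ list the arcs containing $\zeta_{ik}\cdot y$, for the frequencies of $G$ of level $j$. Put $X_j:=(\Phi_j,\xi_j)$; it takes $O_\delta(1)$ values. For an interval $I$ of levels write $\Phi_I$, $\xi_I$, $X_I$ for the corresponding strings. Put $\mathcal Z:=(\tau,[Z]_N)$.

Given $\tau$ and $y_{j-\ell}$, the string $\Phi_{[j-\ell,j)}$ determines $\xi_{[j-\ell,j)}$ up to $O_\delta(1)$ choices. To see this, split the cylinder of level $j-\ell$ into $O_\delta(1)$ parts on which $\zeta_{ik}\cdot x$ varies by at most $\delta$ for the first index $k$ of the block. Let $x,x'$ lie in one part and have the same string. If $|\zeta_{ik}\cdot(x-x')|\leq\delta$, then $|\zeta_{i,k+1}\cdot(x-x')|<\pi$, and this number is within $\delta$ of $2\pi\Z$, hence at most $\delta$. By induction $|x-x'|\lesssim r^j$, as required. It follows that
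\[
\Ent(\Phi_{[j-\ell,j)}\mid\mathcal Z)\geq\Ent(y_j\mid\mathcal Z)-\Ent(y_{j-\ell}\mid\mathcal Z)-O_\delta(1).
\]
Average over $\ell\leq j<N$. The sum telescopes, and $\Ent(y_N\mid\mathcal Z)\geq dN-E_N(G)$. So the mean of the left-hand side is at least $2\kappa\ell-O_\delta(1)$ for large $N$.

(ii) \emph{Conditioning on the higher levels.} Pass to a subsequence of $N$ along which, for every $m$, the mean of $\Ent(X_{[j,j+m)}\mid\mathcal Z)$ over $j<N$ has a limit $h(m)$. The function $h$ is subadditive, so $h(m)/m$ converges. Given $\mathcal Z$, the mutual information between $X_{[j-\ell,j)}$ and $X_{[j,j+2L')}$ therefore has limiting mean
\[
h(\ell)+h(2L')-h(\ell+2L')=o(\ell).
\]
From now on let $j$ be random, uniform in $[\ell,N)$ and independent of $(y,\tau)$. Put
\[
\Phi:=\Phi_{[j-\ell,j)},\qquad\mathcal C:=(j,\mathcal Z,X_{[j,j+2L')}).
\]
Together with (i) we obtain $\Ent(\Phi\mid\mathcal C)\geq\frac32\kappa\ell$, for large $\ell$ and $N$.

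Let $\iota$ be minus the logarithm of the conditional probability, given $\mathcal C$, of the observed value of $\Phi$. Then $\E\iota\geq\frac32\kappa\ell$. Also $\E\iota^2=O_\delta(\ell^2)$, because $\Phi$ takes at most $\exp(O_\delta(\ell))$ values. By the Paley--Zygmund inequality, $\Prob(\iota\geq\kappa\ell)\geq2p$ for some $p>0$ independent of $\ell$ and $N$.

Since $\tau$ is uniform, the probability that one of the phases recorded in $\Phi$ is within $r^\ell$ of an endpoint of an arc is $O(\ell r^\ell/\delta)$, which is at most $p$. Let $\mathcal E_0$ be the event that this does not happen and that $\iota\geq\kappa\ell$. Put $\mathcal E:=\mathcal E_0\cap\{\Prob(\mathcal E_0\mid\mathcal C)\geq p/2\}$. Then $\Prob(\mathcal E)\geq p/2$. Given $\mathcal C$ and the event $\mathcal E$, each value of $\Phi$ has probability at most $(2/p)r^{\kappa\ell}$.

(iii) \emph{Resampling the fine digits.} Let $y''$ have law $\mu$ and be independent of everything so far. The pair $(j,G(y_j+A^jy''))$ has the same law as $(j,Z)$. Put $\mathcal C':=(\mathcal C,\mathbf 1_{\mathcal E})$. Let $z$ be the left endpoint of $[Z]_N$, which is determined by $\mathcal C'$, and define
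\[
F(x):=\lambda^{-j}\big(G(y_j+A^jx)-z\big)=t+G_j(x).
\]
Here $t=O(1)$, because $j<N$. Conditioning on $\mathcal C'$ and using (E1), we get
\begin{equation}\label{eq:resample}
\Ent([Z]_{j+L}\mid[Z]_j,j)\geq\Ent([F(y'')]_L\mid\mathcal C')-C.
\end{equation}
For each value of $\mathcal C'$, the entropy of $[F(y'')]_L$ is at least $E_L-C$, as we see by conditioning on $F$.

Now fix a value of $\mathcal C'$ for which $\mathcal E$ holds. Let $y,\bar y$ be two conditionally independent samples, and $F,\bar F$ the corresponding functions. Their phases differ by $\zeta_{ik}\cdot(y_j-\bar y_j)$. The samples have the same digits in $[j,j+2L')$, so for the frequencies of $G$ of level at most $j+L'$
\[
\zeta_{ik}\cdot(y_j-\bar y_j)=\zeta_{ik}\cdot(y-\bar y)+O(r^{L'}).
\]
They also have the same $\Phi_{[j,j+2L')}$. Hence the phases of $F$ and $\bar F$ differ by at most $2\delta$ at the levels from $0$ to $L'$, and $L'\geq2L$.

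If the samples have different values of $\Phi$, then the definition of $\mathcal E_0$ shows that the phases of $F$ and $\bar F$ differ by at least $r^\ell/2$ at some level in $[-\ell,0)$. In that case Lemma \ref{lem:remez} applies to $F-\bar F$. Consequently
\[
\Prob\big(|F(y'')-\bar F(y'')|\leq2\lambda^L\big)\leq(2/p)r^{\kappa\ell}+r^{c_0\ell}.
\]
By (E2) and Jensen's inequality, $\Ent([F(y'')]_L\mid y'')\geq c_1L$ for large $\ell$. Lemma \ref{lem:mixture} then shows that, for this value of $\mathcal C'$, the entropy of $[F(y'')]_L$ is at least $(\alpha+\gamma_1)L$.

(iv) \emph{Conclusion.} Since $E_L\leq\alpha L+C$, the right-hand side of \eqref{eq:resample} is at least $E_L+\frac12p\gamma_1L-C$. By Lemma \ref{lem:alpha}(c), the left-hand side tends to $\alpha L$ as $N\to\infty$. But $E_L=\alpha L-o(L)$, and $p\gamma_1>0$ does not depend on $\ell$. For large $\ell$ this is a contradiction.
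\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $f$ is H\"older of exponent $s$ on $K$. Over a subset of small diameter $t$, its graph is covered by one set of diameter $O(t^s)$, and also by $O(t^{s-1})$ sets of diameter $O(t)$. This gives the upper bounds.

Let $d'<d$. By Lemma \ref{lem:sub}, $K$ contains the attractor of a system $(A,\A)$ as above, of dimension $d_0>d'$. By Propositions \ref{pro:trans} and \ref{pro:alg}, this system has $\alpha\geq\min\{d_0,s\}$. Proposition \ref{pro:dim} gives $\dim_Hf(K)\geq\min\{1,d_0/s\}$ and
\[
\dim_H\Gamma(f|_K)\geq d_0+(1/s-1)\min\{d_0,s\}=H(d_0,s).
\]
Let $d'\to d$.
\end{proof}

Self-similar sets with a common contraction ratio can have a sum of smaller dimension than expected. The theorem shows that Weierstrass functions destroy every such resonance.

\begin{cor}
Let $K_1,\dots,K_n\subset\R$ be self-similar sets, none of them a point, whose generating maps all have the same contraction ratio. Let $w_i(x):=\sum_{k\geq0}\rho^{-ks}\cos(\rho^kx+\theta_{ik})$, with arbitrary phases. Then
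\[
\dim_H\big(w_1(K_1)+\dots+w_n(K_n)\big)=\min\Big\{1,\frac1s\sum_{i=1}^n\dim_HK_i\Big\}.
\]
\end{cor}

\begin{proof}
The product $K_1\times\dots\times K_n$ is admissible, and the sum is its image under $W_{s,\theta}$. Its dimension is $\sum_i\dim_HK_i$, because the Hausdorff and box dimensions of a self-similar set agree \cite{Fal}.
\end{proof}

\begin{example}\label{exa:fail}
(a) Let $n=2$ and $\theta_{2k}=\theta_{1k}+\pi$. Then $W_{s,\theta}$ vanishes on the diagonal of the unit square, which is self-similar. So hyperplanes must be excluded.

(b) Let $n=1$, let $\rho$ be large in terms of $s$, and let $\theta$ be arbitrary. Denote by $S_j$ the sum of the terms of \eqref{eq:W} with $k<j$. Suppose that $|S_j|\leq\frac12\rho^{-js}$ on an interval $I$ of length $3\pi\rho^{-j}$; this holds for $j=0$. The next cosine has three consecutive extrema in $I$. Between them $S_{j+1}$ has two zeros, each at distance at least $\rho^{-j}$ from the extrema. Since $|S_{j+1}'|\lesssim\rho^{j(1-s)}$, with a constant that stays bounded as $\rho$ grows, the intervals of length $3\pi\rho^{-j-1}$ centred at these zeros satisfy the same assumption with $j+1$ in place of $j$. Iterating, we obtain a $d$-set, with $\rho^d=2$, on which $W_{s,\theta}$ vanishes. The graph over it has dimension $d<H(d,s)$. Thus on general $d$-sets the words ``almost every'' in the theorem of \cite{CC} cannot be replaced by ``every''.
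\end{example}

\end{document}
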